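\documentclass[aps,prd,amsmath,amssymb]{revtex4}
\begin{document}

\title{Non-resonant decay $A\to Z\gamma\gamma$ at the percent level in the general two-Higgs doublet model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The branching ratio of the decay $A\to Z\gamma\gamma$ has been found to be of the order of $10^{-10}$ in two-Higgs doublet models (THDMs) with a softly broken $Z_2$ symmetry, unless an intermediate scalar boson is on shell. It is shown that this suppression is not a general property of $CP$-conserving THDMs. We consider a mass-degenerate second doublet whose $Z_2$ parity is broken only by the Higgs-basis quartic coupling $Z_7$. At one loop the $CP$-odd scalar then has no two-body decays, and its only three-body modes are $Z\gamma\gamma$, $ZZ\gamma$, $ZZZ$, $WW\gamma$ and $WWZ$, none of which is resonant. The five amplitudes are obtained with their full mass dependence. At leading order, with the $W$ and $Z$ bosons treated as stable, we prove that $BR(A\to Z\gamma\gamma)>1.3\%$ for every $m_A>m_Z$ and $BR(A\to Z\gamma\gamma)>10\%$ for $m_Z<m_A\le 2m_W+m_Z$. For large $m_A$ the branching ratio tends to $16s_W^4c_W^4/(27c_W^4+6s_W^2c_W^2+9s_W^4)\simeq 2.9\%$. This is also the largest leading-order value that any heavy neutral scalar can reach in the decoupling limit of the most general THDM, with or without $CP$ violation. The enhancement is confined to a narrow region of the parameter space, whose size and sensitivity to higher orders are also discussed.
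\end{abstract}

\maketitle

\section{Introduction}

The Higgs boson observed at the LHC behaves so far as the standard model (SM) predicts, but the data still leave room for a larger scalar sector. Two-Higgs doublet models (THDMs) \cite{Branco} are among the simplest possibilities. When $CP$ is conserved they contain two $CP$-even scalars $h$ and $H$, a $CP$-odd scalar $A$ and a charged pair $H^\pm$. Most studies impose a softly broken $Z_2$ symmetry to remove tree-level flavor changing neutral currents. This assumption is stronger than needed, since the quartic potential can break the symmetry while the tree-level Yukawa couplings respect it.

Decays into photons give clean signals of new scalars. The one-loop decays $A\to Z\gamma\gamma$ and $\phi\to Z\gamma\gamma$ ($\phi=h,H$) were calculated in softly broken THDMs by S\'anchez-V\'elez and Tavares-Velasco \cite{SVTV}. They found $BR(A\to Z\gamma\gamma)\sim10^{-10}$ for $m_A<m_H+m_Z$. With $H$ on shell they found $10^{-5}-10^{-4}$ in the type-II model and about ten times more in the type-I model. The calculation was later extended to the minimal supersymmetric model \cite{MSSM}. More recently, Tran, Nguyen and Phan \cite{TNP} gave general one-loop formulas and obtained branching ratios of the order of $10^{-4}$ in the THDM and $10^{-2}$ in a triplet model. Values of $10^{-5}-10^{-4}$ have been reported for $A\to ZZ\gamma$ \cite{TPP}. A large $Z\gamma\gamma$ rate is known to arise from the two-body decay of $A$ into a $Z$ boson and a real fermiophobic scalar \cite{Kim}, but such a cascade is not the subject of this work.

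On the other hand, doublets with a broken inert parity have also received attention \cite{Stealth,Gao}. Enberg, Rathsman and Wouda \cite{Stealth} studied a doublet with no Yukawa couplings and found that a light $A$ typically decays into $\bar bb$ at one loop. Quartic couplings that break $Z_2$ were used in Ref.~\cite{Banik} to enhance two-body diphoton decays. Our mechanism is closest to the one found for the scalar septuplet in Refs.~\cite{DiLuzio,DelNobile}, where an operator cubic in the multiplet induces loop decays into gauge bosons.

In this work we show that the non-resonant decay $A\to Z\gamma\gamma$ can have a branching ratio above one percent in a $CP$-conserving THDM. This is eight orders of magnitude above the non-resonant values of Ref.~\cite{SVTV} and two above the THDM values of Ref.~\cite{TNP}. The $Z\gamma\gamma$ amplitude itself is the charged scalar loop already contained in those papers. To our knowledge, the new results are the absence of all the usual competing modes in the scenario defined below, the calculation of those that remain, a lower bound on the branching ratio valid for all masses, and a sharp upper bound in the decoupling limit.

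The paper is organized as follows. The model is described in Sec.~II. In Sec.~III we classify the one-loop decays of $A$ and calculate their widths. The branching ratio is analyzed in Sec.~IV, and Sec.~V contains the conclusions. The loop integral and two inequalities are derived in the appendices. All numbers follow from the displayed formulas with $s_W^2=0.23$, $m_W=c_Wm_Z$, $\alpha=1/128$, $v=246$ GeV and $m_t=173$ GeV.

\section{Two-Higgs doublet models}

\subsection{Lagrangian in the Higgs basis}

We use the Higgs basis \cite{DH}, in which only one doublet has a vacuum expectation value:
\begin{equation}
H_1=\begin{pmatrix}G^+\\ (v+h+iG^0)/\sqrt2\end{pmatrix},\qquad
H_2=\begin{pmatrix}H^+\\ (H+iA)/\sqrt2\end{pmatrix}.
\end{equation}
The most general potential is
\begin{align}
V={}&Y_1H_1^\dagger H_1+Y_2H_2^\dagger H_2+\frac{Z_1}{2}(H_1^\dagger H_1)^2+\frac{Z_2}{2}(H_2^\dagger H_2)^2+Z_3(H_1^\dagger H_1)(H_2^\dagger H_2)+Z_4|H_1^\dagger H_2|^2\nonumber\\
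&+\Big\{\frac{Z_5}{2}(H_1^\dagger H_2)^2+\big[Y_3+Z_6H_1^\dagger H_1+Z_7H_2^\dagger H_2\big]H_1^\dagger H_2+{\rm h.c.}\Big\},
\end{align}
with $Y_1=-Z_1v^2/2$ and $Y_3=-Z_6v^2/2$ at tree level. The doublet $H_1$ has the SM Yukawa couplings, whereas those of $H_2$ are arbitrary matrices $\rho^f$.

The covariant derivative is $D_\mu=\partial_\mu-i{\cal V}_\mu$, with ${\cal V}_\mu=\sum_aT_aV^a_\mu$. It is convenient to use the real mass eigenstates $a=\gamma,Z,W^1,W^2$, for which
\begin{equation}
\label{gen}
T_\gamma=e\,{\rm diag}(1,0),\qquad T_Z=\frac{g}{2c_W}{\rm diag}(c_{2W},-1),\qquad T_{W^i}=\frac g2\tau^i .
\end{equation}
Here $c_{2W}=\cos2\theta_W$, and likewise $s_{2W}=\sin 2\theta_W$.

\subsection{A nearly inert degenerate doublet}

The scenario of interest is
\begin{equation}
\label{scen}
Z_3=Z_4=Z_5=Z_6=0,\qquad \rho^f=0,\qquad Z_7\neq0 .
\end{equation}
A rephasing of $H_2$ makes $Z_7$ real, so the scalar sector conserves $CP$. There is no $h$--$H$ mixing, and
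\begin{equation}
m_A^2=m_H^2=m_{H^\pm}^2=Y_2\equiv m^2 .
\end{equation}
In particular $m_A<m_H+m_Z$, which is the region where Ref.~\cite{SVTV} found the decay to be negligible. We will call the components of $H_2$ odd and all other fields even. The parity $H_2\to-H_2$ is broken only by $Z_7$.

\section{Decay widths of the $CP$-odd scalar boson}

\subsection{Kinematic conditions}

We will need the decays
\begin{equation}
A(p)\to V^a(k_a)+V^b(k_b)+V^c(k_c),
\end{equation}
where $p^2=m^2$ and $k_a^2=m_a^2$. We define $s_{ab}=(k_a+k_b)^2$ and write $s$ when there is no ambiguity. The K\"all\'en function is $\lambda(x,y,z)=x^2+y^2+z^2-2xy-2yz-2zx$, and
\begin{equation}
\lambda_c=\lambda(m^2,m_c^2,s),\qquad \sigma_{ab}=\frac{\sqrt{\lambda(s,m_a^2,m_b^2)}}{s}.
\end{equation}
At fixed $s$, the other Dalitz variable covers an interval of length $\sqrt{\lambda_c}\,\sigma_{ab}$. For a massive boson $c$ we have
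\begin{equation}
\label{polsum}
\sum_{\rm pol}|2m_c\,p\cdot\epsilon_c|^2=\lambda_c .
\end{equation}
Only the longitudinal polarization in the rest frame of $A$ contributes to this sum. We work in the unitary gauge unless stated otherwise.

\subsection{Classification of the diagrams}
\label{class}

Consider a diagram for the decay of $A$ into SM particles, and keep the connected set of odd lines that contains the external $A$. Gauge vertices have two odd legs, the $Z_7$ vertices have three, and the $Z_2$ vertex has four. If this subgraph has $L$ loops and its vertices have $d_i$ odd legs, then
\begin{equation}
\label{count}
\sum_i(d_i-2)=2L-1 .
\end{equation}
There is no solution for $L=0$, so $A$ is stable at tree level. For $L=1$ there is exactly one $Z_7$ vertex and no $Z_2$ vertex. Every one-loop diagram thus consists of an open odd line, which may radiate gauge bosons, ending on a closed odd loop at the $Z_7$ vertex. The rest of the diagram is made of SM trees.

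The closed loop is the propagator of $H_2$ at coincident points in a gauge field, namely the Hermitian matrix $\Sigma(x)=\langle H_2(x)H_2^\dagger(x)\rangle$. Since gauge interactions conserve $H_2$ number, $\langle H_2H_2^T\rangle=0$. The two contractions of the $Z_7$ term give
\begin{equation}
\label{Leff}
{\cal L}_{\rm loop}=-Z_7\,H_1^\dagger\big(\Sigma+{\rm tr}\,\Sigma\big)H_2+{\rm h.c.},
\end{equation}
where $H_2$ now stands for the open line. Three properties of this expression determine the decay pattern.

\begin{itemize}
\item At zeroth order in the gauge field, $\Sigma$ is a constant $\Sigma^{(0)}$ times the unit matrix. Its effect is cancelled identically by the counterterm $\delta Y_3=-3Z_7\Sigma^{(0)}$, which is fixed by $\langle H\rangle=0$.

\item The first-order term vanishes for any gauge boson momentum $k$. It is proportional to
\begin{equation}
\int d^d\ell\,\frac{(2\ell+k)^\mu}{(\ell^2-m^2)[(\ell+k)^2-m^2]},
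\end{equation}
which changes sign under $\ell\to-\ell-k$. The mass degeneracy is essential here.

\item In the unitary gauge, the neutral fields enter Eq.~\eqref{Leff} only as $-Z_7(v+h)H\,(\Sigma_{22}+{\rm tr}\,\Sigma)$. The field $A$ is absent, because the diagonal entries of $\Sigma$ are real.
\end{itemize}

By the first two properties, at least two gauge lines are attached to the loop. By the third, at least one is attached to the open line. Each of these lines ends on at least one final particle, since joining two of them would produce a second loop.

It follows that \emph{all two-body amplitudes of $A$ vanish at one loop}, including $\bar ff$, $gg$, $\gamma\gamma$, $Z\gamma$ and $Zh$. In addition, \emph{every three-body final state consists of three electroweak gauge bosons}, one radiated from the open line and two from the loop.

\subsection{Invariant amplitude}

The second-order term of $\Sigma$ for two outgoing on-shell bosons is calculated in Appendix \ref{AppLoop}:
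\begin{equation}
\label{Sigma2}
\Sigma_{ab}=\frac{\Pi_{ab}}{8\pi^2}\,\frac{\{T_a,T_b\}}{2},\qquad
\Pi_{ab}=\epsilon^*_{a\mu}\epsilon^*_{b\nu}\Big[f_1\big(k_a\!\cdot\! k_b\,g^{\mu\nu}-k_b^\mu k_a^\nu\big)+f_2\,g^{\mu\nu}\Big].
\end{equation}
The form factors are finite and read
\begin{equation}
\label{f12}
f_1=\int dx\,dy\,\frac{4xy}{\Delta},\qquad
f_2=\int dx\,dy\,\frac{x(1-2x)m_a^2+y(1-2y)m_b^2}{\Delta}.
\end{equation}
The integrals run over $x,y\ge0$, $x+y\le1$, and
\begin{equation}
\Delta=m^2-xy\,s-(1-x-y)(x\,m_a^2+y\,m_b^2).
\end{equation}
The matrix that appears in Eq.~\eqref{Leff} is therefore
\begin{equation}
\label{K}
K_{ab}=\tfrac12\{T_a,T_b\}+{\rm tr}(T_aT_b).
\end{equation}

Let $n=(0,1)^T$. The incoming $A$ corresponds to the doublet wave function $\xi=in/\sqrt2$. From the field equation $(\Box+m^2)H_2=2i{\cal V}^\mu\partial_\mu H_2+\ldots$, the emission of $V^c$ gives
\begin{equation}
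H_2=\frac{2p\cdot\epsilon_c^*}{m^2-s_{ab}}\,T_c\,\xi,\qquad
H_2^\dagger=-\frac{2p\cdot\epsilon_c^*}{m^2-s_{ab}}\,\xi^\dagger T_c .
\end{equation}
We insert these expressions and $H_1=vn/\sqrt2$ into Eq.~\eqref{Leff}, and sum over the three choices of the radiated boson. The result is
\begin{equation}
\label{amp}
{\cal M}=\sum_c{\cal M}_c,\qquad
{\cal M}_c=-i\,\frac{\alpha Z_7}{2\pi}\,\kappa_{ab;c}\,\frac{2m_c\,p\cdot\epsilon_c^*}{m^2-s_{ab}}\,\Pi_{ab},
\end{equation}
where $2e^2m_c\,\kappa_{ab;c}=v\,n^\dagger\{K_{ab},T_c\}n$. The open line cannot radiate the photon, because $T_\gamma n=0$. The nonzero couplings follow from Eqs.~\eqref{gen} and \eqref{K} and are listed in Table \ref{tab}. They allow five final states: $Z\gamma\gamma$, $ZZ\gamma$, $ZZZ$, $W^+W^-\gamma$ and $W^+W^-Z$. None is resonant, since $s_{ab}\le(m-m_c)^2<m^2$.

\begin{table}[h]
\caption{Nonzero couplings in Eq.~\eqref{amp}. They are symmetric in $a$ and $b$, and $i=1,2$ is not summed.}
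\label{tab}
\begin{tabular}{cccc}
\hline\hline
$ab;c$ & Short name & $\kappa_{ab;c}$ & Value\\
\hline
$\gamma\gamma;Z$ & $\kappa_{\gamma\gamma}$ & $-1$ & $-1$\\
$Z\gamma;Z$ & $\kappa_{Z\gamma}$ & $-c_{2W}/s_{2W}$ & $-0.6416$\\
$ZZ;Z$ & $\kappa_{ZZ}$ & $-(2+c_{2W}^2)/s_{2W}^2$ & $-3.2349$\\
$W^iW^i;Z$ & $\kappa_{WW}$ & $-3/(4s_W^2)$ & $-3.2609$\\
$W^i\gamma;W^i$ & $\kappa_{W\gamma}$ & $1/(4s_W)$ & $0.5213$\\
$W^iZ;W^i$ & $\kappa_{WZ}$ & $-1/(4c_W)$ & $-0.2849$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Decay widths}

In the rest frame of the pair $ab$, only equal helicities contribute to $\Pi_{ab}$. With $w=k_a\cdot k_b$ we obtain
\begin{equation}
\label{U}
U_{ab}\equiv\sum_{\rm pol}|\Pi_{ab}|^2=2(f_1w+f_2)^2+\Big(f_1m_am_b+\frac{f_2w}{m_am_b}\Big)^2 .
\end{equation}
If either boson is a photon, $f_2=0$ and the last term is absent (see Appendix \ref{AppLoop}). For two photons $U_{\gamma\gamma}=2F^2(s/m^2)$, where $F$ is the familiar charged scalar loop function \cite{Shifman}:
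\begin{equation}
\label{F}
F(z)=\frac4z\arcsin^2\frac{\sqrt z}{2}-1=\frac{z}{12}+\frac{z^2}{90}+\frac{z^3}{560}+\ldots
\end{equation}
All the coefficients of this series are positive.

We define the norm
\begin{equation}
\|{\cal M}\|^2=\frac{1}{256\pi^3m^3}\int ds_{ab}\,ds_{bc}\sum_{\rm pol}|{\cal M}|^2 .
\end{equation}
A partial width is $\|{\cal M}\|^2$ divided by the symmetry factor, which is 2 for $Z\gamma\gamma$ and $ZZ\gamma$, and 6 for $ZZZ$. The $W^+W^-V$ width is the sum of the equal $W^1W^1V$ and $W^2W^2V$ widths, so its factor is 1. Equations \eqref{polsum} and \eqref{U} give
\begin{equation}
\label{norm}
\|{\cal M}_c\|^2=2\kappa_{ab;c}^2\,\Gamma_{ab;c},\qquad
\Gamma_{ab;c}=\frac{\alpha^2Z_7^2}{1024\pi^5m^3}\int_{(m_a+m_b)^2}^{(m-m_c)^2}ds\,\frac{\lambda_c^{3/2}}{(m^2-s)^2}\,\frac{\sigma_{ab}U_{ab}}{2}.
\end{equation}
The $Z\gamma\gamma$ amplitude has a single term, so
\begin{equation}
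\label{G0}
\Gamma_0\equiv\Gamma(A\to Z\gamma\gamma)=\frac{\alpha^2Z_7^2}{1024\pi^5m^3}\int_0^{(m-m_Z)^2}ds\,\frac{\lambda_Z^{3/2}}{(m^2-s)^2}\,F^2\Big(\frac{s}{m^2}\Big).
\end{equation}
Every width is proportional to $Z_7^2$. The branching ratios thus depend only on $m/m_Z$ and $\theta_W$.

\section{Analysis and results}

Leading order means here the first nonvanishing order in the couplings, with the $W$ and $Z$ bosons treated as stable. The effects left out are discussed in Sec.~\ref{higher}.

\subsection{Allowed parameter space}

In the scenario \eqref{scen} the tree-level couplings of $h$ are those of the SM, and there is no $hH^+H^-$ vertex to modify $h\to\gamma\gamma$. The degenerate doublet gives no one-loop contribution to the oblique parameter $T$, and it does not mediate flavor transitions at tree level or one loop. It is produced in pairs by electroweak processes. We have not recast the LHC multiphoton searches, which may exclude the lightest masses.

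The electroweak vacuum is the global minimum of the tree-level potential if $Z_2>0$ and
\begin{equation}
\label{stab}
216\,Z_7^4\le Z_1Z_2^3,\qquad 2Z_7^2v^2\le Z_2m^2 .
\end{equation}
To see this, let $b=|H_2|$ and $t=\big||H_1|^2-v^2/2\big|^{1/2}$, so that $|H_1|\le t+v/\sqrt2$. Measured from the vacuum, the potential obeys
\begin{equation}
V\ge\Big[\frac{Z_1}{2}t^4+\frac{Z_2}{4}b^4-2|Z_7|\,t\,b^3\Big]+\Big[m^2b^2+\frac{Z_2}{4}b^4-\sqrt2\,|Z_7|\,v\,b^3\Big].
\end{equation}
The two conditions make the respective brackets non-negative. For instance, $Z_1=0.26$, $Z_2=0.1$ and $|Z_7|\le0.03$ satisfy them for all $m>m_Z$.

\subsection{$A\to Z\gamma\gamma$ branching ratio}

\subsubsection{Arbitrary mass}

In Appendix \ref{AppBounds} we prove that, for every $m>m_Z$,
\begin{equation}
\label{ineq}
\Gamma_{ab;Z}\le\Gamma_0,\qquad \Gamma_{Wb;W}\le3\,\Gamma_0 .
\end{equation}
The interference terms are controlled by the triangle inequality $\|{\cal M}\|\le\sum_c\|{\cal M}_c\|$. The $ZZ\gamma$ and $WW\gamma$ amplitudes each have two terms of equal norm, and the $ZZZ$ amplitude has three. The $WWZ$ amplitude has one term with $\kappa_{WW}$ and two with $\kappa_{WZ}$. Including the symmetry factors, we obtain
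\begin{align}
\Gamma(A\to ZZ\gamma)&\le4\kappa_{Z\gamma}^2\,\Gamma_0\le1.65\,\Gamma_0,\\
\Gamma(A\to WW\gamma)&\le24\kappa_{W\gamma}^2\,\Gamma_0\le6.53\,\Gamma_0,\\
\Gamma(A\to ZZZ)&\le3\kappa_{ZZ}^2\,\Gamma_0\le31.40\,\Gamma_0,\\
\Gamma(A\to WWZ)&\le2\big(|\kappa_{WW}|+2\sqrt3\,|\kappa_{WZ}|\big)^2\Gamma_0\le36.09\,\Gamma_0 .
\end{align}
Adding the channels that are kinematically open, we arrive at the leading-order result
\begin{equation}
\label{main}
BR(A\to Z\gamma\gamma)\;\left\{
\begin{array}{ll}
=1, & m_Z<m\le2m_W,\\[2pt]
>10\%, & 2m_W<m\le2m_W+m_Z,\\[2pt]
>1.3\%, & m>2m_W+m_Z .
\end{array}\right.
\end{equation}

\subsubsection{Scenario with $m\gg m_Z$}

We now let $m\to\infty$ at a fixed interior point of the rescaled Dalitz plot, with helicities defined in the rest frame of $A$. The term ${\cal M}_c$ is nonzero only if boson $c$ is longitudinal. In the limit it also requires $a$ and $b$ to be transverse. Indeed, a longitudinal polarization vector is $k_a/m_a+O(m_a/m)$, the tensor multiplying $f_1$ annihilates $k_a$ and $k_b$, and $f_2=O(m_a^2m_b^2/m^4)$. Different terms of Eq.~\eqref{amp} thus populate different helicity states and cease to interfere.

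The amplitudes are uniformly bounded, because $\lambda_c\le(m^2-s)^2$ and $U_{ab}\le2F^2(1)$ (Appendix \ref{AppBounds}). The limit can therefore be taken inside the integrals. Every $\Gamma_{ab;c}/\Gamma_0$ tends to 1, and
\begin{equation}
\frac{\Gamma_0}{m}\to\frac{\alpha^2Z_7^2}{1024\pi^5}\,I\simeq1.3\times10^{-13}Z_7^2,\qquad
I=\int_0^1dz\,(1-z)F^2(z)=6.88\times10^{-4}.
\end{equation}
The value of $I$ follows from the series \eqref{F}. The partial widths approach the ratios
\begin{equation}
Z\gamma\gamma:ZZ\gamma:ZZZ:WW\gamma:WWZ=1:2\kappa_{Z\gamma}^2:\kappa_{ZZ}^2:4\kappa_{W\gamma}^2:\big(2\kappa_{WW}^2+4\kappa_{WZ}^2\big),
\end{equation}
that is, $1:0.82:10.46:1.09:21.59$. Their sum is
\begin{equation}
\label{N}
N=\frac{21+18c_{2W}+15c_{2W}^2}{2s_{2W}^4}\simeq35.0,
\end{equation}
and hence
\begin{equation}
\label{Binf}
BR(A\to Z\gamma\gamma)\to B_\infty\equiv\frac1N=\frac{16s_W^4c_W^4}{27c_W^4+6s_W^2c_W^2+9s_W^4}\simeq2.9\% .
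\end{equation}

\subsection{Largest $\phi\to Z\gamma\gamma$ branching ratio in the decoupling limit}

We now drop the conditions \eqref{scen} and allow for $CP$ violation. Let $Y_2\gg v^2$, and let $\phi$ be either of the heavy neutral scalars. We choose $Z_7$ real, so the wave function of $\phi$ is $e^{i\theta}n/\sqrt2$ for some angle $\theta$. If $CP$ is conserved, $\theta=0$ for $H$ and $\theta=\pi/2$ for $A$. At leading power in $v/m$ we may set $v=0$ and replace longitudinal bosons by Goldstone bosons \cite{ET}. Three-body bosonic decays survive in this limit whereas two-body ones do not, as is known from Ref.~\cite{Domingo}. The relevant processes are $\phi\to SV^aV^b$, where $S$ is one of the four real components of $H_1$ and the vector bosons are transverse. The $Z\gamma\gamma$ mode corresponds to $G^0\gamma\gamma$.

Suppose first that $Z_6=\rho^f=0$. Equation \eqref{count} still holds, since the $Z_{3,4,5}$ vertices have two odd legs. These vertices also have two $H_1$ legs, so for $v=0$ they cannot appear in a one-loop diagram with a single external $H_1$. The amplitude is then given by Eq.~\eqref{Leff}, for arbitrary $Z_1,\ldots,Z_5$:
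\begin{equation}
{\cal M}(\phi\to SV^aV^b)=-\frac{Z_7}{8\pi^2}\,{\rm Re}\big(e^{i\theta}u_S^\dagger K_{ab}\,n\big)\,\Pi_{ab}.
\end{equation}
Here $u_S$ runs over $n$, $in$, $(1,0)^T$ and $(i,0)^T$. The squared coupling of $G^0\gamma\gamma$ is $e^4\sin^2\theta$. The sum of the squared couplings over $S$, $a$ and $b$ is $\sum_{ab}n^\dagger K_{ab}^2n$, which does not depend on $\theta$.

We evaluate this sum in the gauge eigenstate basis. There $K=\frac34g^2\delta^{ij}$ for $W^iW^j$, $K=\frac34g'^2$ for $BB$, and $K=\frac14gg'\tau^i$ for $W^iB$, with $i,j=1,2,3$. Thus
\begin{equation}
\sum_{ab}n^\dagger K_{ab}^2\,n=\frac{27g^4+6g^2g'^2+9g'^4}{16}=e^4N .
\end{equation}
This reproduces Eq.~\eqref{N} by a route independent of Table \ref{tab}. Any other final state only adds to the total width, so
\begin{equation}
\label{ceiling}
BR(\phi\to Z\gamma\gamma)\le B_\infty\sin^2\theta\le B_\infty .
\end{equation}

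Nonzero $Z_6$ or $\rho^f$ do not change this leading-order bound. At leading power they enter $\phi\to SVV$ only through loops, whereas they induce tree-level decays into three scalars or two fermions. If they are large enough to matter in the $SVV$ amplitudes, these tree-level modes dominate and the branching ratio is suppressed by $\alpha^2/(4\pi)^2$. Otherwise they only affect the other channels. The cascade through $\phi\to Zh$ is power suppressed.

The bound \eqref{ceiling} is attained by Eq.~\eqref{Binf}. Therefore $B_\infty$ is the maximum of the leading-order branching ratio over the decoupling limit of the general THDM. For the $CP$-even scalar of a $CP$-conserving model $\sin\theta=0$, so $H\to Z\gamma\gamma$ is not enhanced.

\subsection{Size of the enhanced region and softly broken models}

We now switch on small values of $Z_6$ and of type-I Yukawa couplings $\rho^f=\sqrt2\,\zeta M^f/v$, where $M^f$ is the fermion mass matrix. We take $m\gg v$. The amplitude for $A\to G^0SS$ has modulus $|Z_6|$ for each of the three $S\ne G^0$, and $3|Z_6|$ for $S=G^0$. The new tree-level widths are
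\begin{equation}
\Gamma(A\to SSS)=\frac{3Z_6^2m}{512\pi^3},\qquad
\Gamma(A\to Zh)=\frac{Z_6^2v^2}{16\pi m},\qquad
\Gamma(A\to\bar tt)=\frac{3\zeta^2m_t^2m}{8\pi v^2}.
\end{equation}
We keep the $Zh$ mode because its coefficient is large. Comparing with $N\Gamma_0$, we obtain
\begin{equation}
\label{tol}
\frac{B_\infty}{BR(A\to Z\gamma\gamma)}\simeq1+\Big(\frac{Z_6/Z_7}{1.6\times10^{-4}}\Big)^2\Big[1+\Big(\frac{2.5\ {\rm TeV}}{m}\Big)^2\Big]+\Big(\frac{\zeta/Z_7}{9\times10^{-6}}\Big)^2 .
\end{equation}
For a very heavy doublet, the branching ratio stays above $10^{-4}$ up to about $|Z_6/Z_7|=2\times10^{-3}$ or $|\zeta/Z_7|=10^{-4}$. The couplings $Z_{3,4,5}$ induce three-scalar amplitudes of the order of $Z_{3,4,5}Z_7/(16\pi^2)$. We estimate that they are harmless below about $10^{-2}$, provided $A$ is the lightest odd state.

This explains why the effect is absent from the models of Refs.~\cite{SVTV,TNP}. With a softly broken $Z_2$ symmetry and quartic couplings $\lambda_i$, the change to the Higgs basis gives \cite{DH}
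\begin{equation}
|Z_6+Z_7|=|\lambda_1-\lambda_2|\,s_\beta c_\beta\le|\lambda_1-\lambda_2|\cot\beta .
\end{equation}
In all four Yukawa types the top quark has $|\zeta|=\cot\beta$. Stability and tree-level unitarity require $0<\lambda_{1,2}<8\pi/3$ \cite{GI}. In the alignment limit $Z_6=0$ we thus have $|Z_7/\zeta|<8\pi/3$. Equation \eqref{tol} then limits the charged scalar loop contribution to a branching ratio below $2\times10^{-10}$, the same order as the non-resonant result of Ref.~\cite{SVTV}.

\subsection{Kinematic distributions}

In the scenario \eqref{scen} the $Z$ boson is purely longitudinal in the rest frame of $A$. The photons have equal helicities and are isotropic in their own rest frame. Their invariant mass distribution is
\begin{equation}
\frac{d\Gamma}{dm_{\gamma\gamma}}=\frac{\alpha^2Z_7^2\,m_{\gamma\gamma}}{512\pi^5m^3}\,\frac{\lambda^{3/2}(m^2,m_Z^2,m_{\gamma\gamma}^2)}{(m^2-m_{\gamma\gamma}^2)^2}\,F^2\Big(\frac{m_{\gamma\gamma}^2}{m^2}\Big).
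\end{equation}
The signal is thus a narrow peak in $m_{Z\gamma\gamma}$ with a broad diphoton spectrum, unlike that of a cascade decay. For $m\gg m_Z$, the first term of Eq.~\eqref{F} places the maximum near $m_{\gamma\gamma}=\sqrt{5/7}\,m$.

\subsection{Higher-order effects}
\label{higher}

The remarks in this subsection are estimates, and Eqs.~\eqref{main}, \eqref{Binf} and \eqref{ceiling} do not rely on them.

First, four-body decays through a virtual $W$ or $Z$ boson are of higher order in the couplings, but they are favored by phase space when $m$ is low. For $m$ below about 200 GeV they can match or exceed $\Gamma_0$. They include $A\to Z^*\gamma\gamma$, which has the same final particles as the signal. The first line of Eq.~\eqref{main} should thus be read as the statement that $Z\gamma\gamma$ is the only open three-body mode.

Second, gauge loops make $H^\pm$ heavier than the neutral states by a few hundred MeV \cite{MDM}. This opens no new channel for $A$.

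Third, no symmetry protects the conditions \eqref{scen}. The one-loop renormalization group equations \cite{Branco} contain the terms
\begin{equation}
16\pi^2\dot Z_3\supset\tfrac34(3g^4-2g^2g'^2+g'^4),\qquad
16\pi^2\dot Z_4\supset3g^2g'^2,\qquad
16\pi^2\dot Z_6\supset(6Z_3+4Z_4)Z_7,
\end{equation}
where the dot denotes $d/d\ln\mu$. If Eq.~\eqref{scen} holds at a scale $\Lambda$, then
\begin{equation}
\frac{Z_6}{Z_7}\simeq\frac{\alpha^2N}{4\pi^2}\ln^2\frac{\Lambda}{m}\simeq5\times10^{-5}\ln^2\frac{\Lambda}{m}.
\end{equation}
Similarly, we expect $\zeta\sim Z_2Z_7/(16\pi^2)^2$ from two-loop doublet mixing. For $m$ of several TeV, $\Lambda$ close to $m$ and $Z_2\lesssim0.1$, these effects are within the tolerances of Eq.~\eqref{tol}. For lighter scalars the two-loop amplitudes for $A\to Zh$ and $A\to\bar ff$ can be important. A percent-level branching ratio then requires the free parameters $Z_6$ and $\rho^f$ to be adjusted to cancel them. We have not calculated the two-loop amplitudes.

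\section{Conclusions}

We have studied the decay $A\to Z\gamma\gamma$ in a $CP$-conserving THDM in which a degenerate doublet is inert except for the coupling $Z_7$. The $CP$-odd scalar has no two-body decays at one loop, and its five three-body modes follow from the single amplitude \eqref{amp}. Although there is no intermediate resonance, the leading-order $Z\gamma\gamma$ branching ratio exceeds $1.3\%$ for every mass above threshold and tends to $2.9\%$ for a heavy doublet. The latter value depends only on the weak mixing angle, and it is the maximum over the decoupling limit of the general THDM.

The very small non-resonant rates found earlier are therefore not a general feature of THDMs. In the softly broken models the coupling $Z_7$ is tied to the Yukawa couplings, which prevents the enhancement. The enhanced region is narrow, and a precise prediction within it would require the four-body and two-loop contributions.

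\appendix

\section{Loop integral}
\label{AppLoop}

Let $D_0=\ell^2-m^2$, $D_a=(\ell-k_a)^2-m^2$ and $D_b=(\ell+k_b)^2-m^2$. The two orientations of the triangle diagram have equal integrals and carry the factors $T_aT_b$ and $T_bT_a$. The seagull diagram carries $\{T_a,T_b\}$. Dropping terms with $k_a^\mu$ or $k_b^\nu$, we have
\begin{equation}
\Sigma_{ab}^{\mu\nu}=\frac{\{T_a,T_b\}}{2}\;2i\int\frac{d^d\ell}{(2\pi)^d}\,\frac{4\ell^\mu\ell^\nu-g^{\mu\nu}D_0}{D_0D_aD_b}.
\end{equation}
We assign the Feynman parameters $x$ and $y$ to $D_a$ and $D_b$, and shift $\ell=l+q$ with $q=xk_a-yk_b$. The denominator becomes $(l^2-\Delta)^3$, with $\Delta=m^2-xm_a^2-ym_b^2+q^2$. The numerator becomes
\begin{equation}
\Big(\frac4d-1\Big)l^2g^{\mu\nu}-4xy\,k_b^\mu k_a^\nu-(q^2-m^2)g^{\mu\nu}.
\end{equation}
The factor $4/d-1$ cancels the ultraviolet pole, and the integration over $l$ gives
\begin{equation}
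\Sigma_{ab}^{\mu\nu}=-\frac{\{T_a,T_b\}}{2}\,\frac{1}{8\pi^2}\int dx\,dy\,\frac{(\Delta+q^2-m^2)g^{\mu\nu}+4xy\,k_b^\mu k_a^\nu}{\Delta}.
\end{equation}
Since $\Delta+q^2-m^2=-4xy\,k_a\cdot k_b-x(1-2x)m_a^2-y(1-2y)m_b^2$, this proves Eqs.~\eqref{Sigma2} and \eqref{f12}.

A more useful form of $f_2$ is obtained by setting $y=(1-x)u$ in its first term. Then
\begin{equation}
\Delta(x,u)=m^2-x(1-x)(k_a+uk_b)^2-(1-x)\,u(1-u)\,m_b^2 .
\end{equation}
Averaging the integrand with its image under $x\to1-x$ gives
\begin{equation}
\label{f2}
f_2=\frac{m_a^2m_b^2}{2}\int_0^1dx\int_0^1du\,\frac{x(1-x)(1-2x)^2\,u(1-u)}{\Delta(x,u)\,\Delta(1-x,u)}+(a\leftrightarrow b).
\end{equation}
Thus $f_2$ vanishes if either boson is massless. For two photons, $f_1=2F(s/m^2)/s$.

\section{Bounds on the phase-space integrals}
\label{AppBounds}

\subsection{Radiation of a $Z$ boson}

For $(m_a+m_b)^2\le s\le m^2$ we define $r=(m_a^2+m_b^2)/s$ and $\eta=2m_am_b/s$. These variables obey $\eta\le r$ and $r+\eta\le1$, so $\eta^2\le r/2$. Also $w=s(1-r)/2$ and $\sigma_{ab}=\sqrt{(1-r)^2-\eta^2}\le1-r$.

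Let $\Delta_0=m^2-xys$, which is at least $3m^2/4$. Both $x(1-x-y)$ and $y(1-x-y)$ are at most $1/4$, so
\begin{equation}
\Delta\ge\Delta_0-\frac{rs}{4}\ge\Big(1-\frac r3\Big)\Delta_0\ge\Delta_{\min}\equiv\frac34\Big(1-\frac r3\Big)m^2\ge\frac{m^2}{2}.
\end{equation}
It follows that
\begin{equation}
0<f_1\le\bar f\equiv\frac{2F(s/m^2)}{s\,(1-r/3)}.
\end{equation}
Moreover $\bar f\ge1/(8\Delta_{\min})$, because $F(z)\ge z/12$. The $x$ and $u$ integrals of the numerator in Eq.~\eqref{f2} equal $1/30$ and $1/6$. Hence
\begin{equation}
0\le f_2\le\frac{m_a^2m_b^2}{180\,\Delta_{\min}^2}\le\frac{16\,m_a^2m_b^2}{180\,m^2}\,\bar f\le\frac{m_a^2m_b^2}{10\,s}\,\bar f .
\end{equation}
Inserting these bounds into Eq.~\eqref{U} gives
\begin{equation}
U_{ab}\le\frac{2F^2}{(1-r/3)^2}\Big[\Big(1-r+\frac{\eta^2}{20}\Big)^2+\frac{(1.05)^2}{2}\,\eta^2\Big].
\end{equation}
With $\eta^2\le r/2$ and $r\le1$, the square bracket is at most
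\begin{equation}
1-1.674\,r+0.951\,r^2\le1-0.72\,r\le(1-r/3)^2 .
\end{equation}
We conclude that
\begin{equation}
\label{pair}
U_{ab}\le2F^2(s/m^2),\qquad \tfrac12\,\sigma_{ab}U_{ab}\le(1-r)\,F^2(s/m^2).
\end{equation}
Comparing Eqs.~\eqref{norm} and \eqref{G0} yields $\Gamma_{ab;Z}\le\Gamma_0$.

\subsection{Radiation of a $W$ boson}

We may assume $m>2m_W$, since otherwise $\Gamma_{Wb;W}=0$. Let $\mu=\sqrt s$ and
\begin{equation}
\omega(M,\mu)=\frac{2\mu\,\lambda^{3/2}(m^2,M^2,\mu^2)}{(m^2-\mu^2)^2}\,F^2\Big(\frac{\mu^2}{m^2}\Big).
\end{equation}
By Eq.~\eqref{pair},
\begin{equation}
\label{ratio}
\frac{\Gamma_{Wb;W}}{\Gamma_0}\le\frac{\int_{m_W}^{m-m_W}d\mu\,(1-m_W^2/\mu^2)\,\omega(m_W,\mu)}{\int_0^{m-m_Z}d\mu'\,\omega(m_Z,\mu')}.
\end{equation}
We write $m_Z=(1+\delta)m_W$, where $\delta<0.14$. The shift $\mu'=\mu-\delta m_W$ maps the range of the numerator into that of the denominator. We compare the two integrands factor by factor.

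\begin{itemize}
\item In the product
\[
\lambda(m^2,M^2,\mu^2)=(m-\mu-M)(m+\mu+M)(m-\mu+M)(m+\mu-M),
\]
the replacement $(m_W,\mu)\to(m_Z,\mu')$ leaves the first two factors unchanged and increases the third. It lowers the fourth, which is at least $2m_W$, by $2\delta m_W$. The ratio of the factors $\lambda^{3/2}$ is thus at most $(1-\delta)^{-3/2}<1.26$.

\item Since $m-\mu\ge m_W$, the ratio of the squared propagators is at most $(1+\delta)^2<1.30$.

\item For $0<z\le1$ we have $1\le12F(z)/z\le12(\pi^2/9-1)<1.16$. With $t=m_W/\mu\le1$, the ratio of the factors $\mu F^2$ is at most $1.35\,(1-\delta t)^{-5}$.

\item Finally,
\[
\frac{1-t^2}{(1-\delta t)^5}\le\exp\Big(\frac{5\delta t}{1-\delta}-t^2\Big)\le\exp\frac{25\delta^2}{4(1-\delta)^2}<1.19 .
\]
\end{itemize}
The ratio \eqref{ratio} is therefore below $1.26\times1.30\times1.35\times1.19<3$. This completes the proof of Eq.~\eqref{ineq}.

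\end{document}
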